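# Quark masses in the asymptotically free completions of the economical 3-3-1 model

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine how all quarks of the economical 3-3-1 model can become massive when its two Higgs triplets are kept and only vector-like fermions are added. If QCD is to stay asymptotically free, there must be exactly two new quark triplets, and exactly seven pairs of representations work. In every such model at least one quark mass vanishes at the tree level and at one loop. For generic couplings the missing masses appear at two loops. The closest earlier construction uses three vector-like quark triplets and loses asymptotic freedom. For two heavy copies of the first-family triplet, the only radiative mass is that of the $u$ quark, and we obtain it in closed form at leading order in the inverse heavy masses. The six quark masses and the CKM matrix are reproduced with Yukawa couplings not larger than $0.7$.

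## 1. Introduction

The standard model does not explain the number of fermion families. Models with the gauge group $SU(3)_C\otimes SU(3)_L\otimes U(1)_X$ [1] offer an answer: anomaly cancellation makes this number a multiple of three, and the asymptotic freedom of QCD then selects three. The economical version [2] breaks the gauge symmetry with only two scalar triplets.

With so few scalars, one up-type and two down-type quarks have no tree-level mass. Dong, Huong, Huong and Long [3] argued that one-loop corrections supply these masses (see also Ref. [4]). Montero and Sánchez-Vega [5,6] showed that this is not so, because an accidental chiral symmetry keeps the three quarks massless to all orders. The model therefore has to be extended.

The usual remedies are a third scalar triplet [5,7] or non-renormalizable operators [4,8]. The work closest to ours is that of Dias, Leite, Sánchez-Vega and Vieira [9], on the version in which the up and down sectors exchange roles. They keep two scalar triplets and obtain all masses at the tree level by adding three vector-like quark triplets, new leptons and a scalar singlet. Their model has 18 quark flavours, whereas asymptotic freedom allows 16.

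Raising the rank of a mass matrix by loops is an old idea [10]. Two-loop quark masses have been invoked for the economical model in Ref. [11], and realized in a 3-3-1 model with many additional scalars in Ref. [12].

In this paper we find all asymptotically free ways of completing the quark sector with vector-like fermions and no new scalar. The aim of Ref. [3], a radiative completion of the quark spectrum with two Higgs triplets, can be reached. It takes two new multiplets and two loops, and neither number can be lowered.

Section 2 defines the models. Section 3 derives the necessary conditions. Section 4 contains the two-loop calculation, the proof of sufficiency and a numerical example. We conclude in Section 5. The loop integrals are evaluated in two appendices.

## 2. The economical model with vector-like quarks

We label fields by their $(SU(3)_L,U(1)_X)$ quantum numbers. The economical model contains

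$$Q_{1L}=(u_1,d_1,U)_L\sim(3,\tfrac13),\qquad Q_{\alpha L}=(d_\alpha,-u_\alpha,D_\alpha)_L\sim(3^*,0),\quad \alpha=2,3, \tag{2.1}$$

four quarks $u_R\sim(1,\frac23)$ and five quarks $d_R\sim(1,-\frac13)$. There are three lepton families $\psi_L\sim(3,-\frac13)$, $e_R\sim(1,-1)$. The electric charge is $T_3-T_8/\sqrt3+X$. The scalars are $\chi\sim(3,-\frac13)$ and $\phi\sim(3,\frac23)$, with

$$\langle\chi\rangle=(0,0,\omega)/\sqrt2,\qquad \langle\phi\rangle=(0,v,0)/\sqrt2 . \tag{2.2}$$

A vacuum expectation value of $\chi_1$ can be removed by a gauge rotation [3,8]. The potential depends only on $\chi^\dagger\chi$, $\phi^\dagger\phi$ and $|\chi^\dagger\phi|^2$.

We add vector-like fermions in arbitrary representations and allow all renormalizable couplings. Since the scalars are colourless, only colour triplets can have a Yukawa coupling to a quark. Those whose left-handed parts can have one to $u_R$ or $d_R$ are listed in Table 1. We denote the numbers of added multiplets of these types by $n_T,n_A,\dots$

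**Table 1.** Quark multiplets with Yukawa couplings to the right-handed singlets.

| Type | Representation | Electric charges | Couples to $u_R$ by | Couples to $d_R$ by |
|---|---|---|---|---|
| $T$ | $(3,\frac13)$ | $\frac23,-\frac13,\frac23$ | $\chi$ | $\phi$ |
| $A$ | $(3^*,0)$ | $-\frac13,\frac23,-\frac13$ | $\phi^*$ | $\chi^*$ |
| $B$ | $(3,-\frac23)$ | $-\frac13,-\frac43,-\frac13$ | none | $\chi$ |
| $C$ | $(3^*,-1)$ | $-\frac43,-\frac13,-\frac43$ | none | $\phi^*$ |
| $B'$ | $(3,\frac43)$ | $\frac53,\frac23,\frac53$ | $\phi$ | none |
| $C'$ | $(3^*,1)$ | $\frac23,\frac53,\frac23$ | $\chi^*$ | none |

We include $Q_{1L}$ among the $1+n_T$ fields $T_L$, and $Q_{\alpha L}$ among the $2+n_A$ fields $A_L$. Writing $[X,Y,Z]$ for the contraction with the $SU(3)_L$ tensor $\epsilon$, we have

$$\begin{aligned}-\mathcal L={}&\bar T_L(M_TT_R+\chi f u_R+\phi\, g\, d_R)+\bar A_L(M_AA_R+\phi^*p\,u_R+\chi^*q\,d_R)\\&+\bar B_L(M_BB_R+\chi h_Bd_R)+\bar C_L(M_CC_R+\phi^*h_Cd_R)\\&+y[\bar A_L,T_R,\chi]+y'[\bar A_L,B_R,\phi]+z[\bar T_L,A_R,\chi^*]+z'[\bar T_L,C'_R,\phi^*]+\dots+\text{H.c.}\end{aligned}\tag{2.3}$$

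All couplings are flavour matrices. If the new quarks are $SU(3)_L$ singlets, triplets or antitriplets, Eq. (2.3) shows every term containing $\bar T_L$ or $\bar A_L$. For the seven models of Section 4 it is complete.

Two properties of this Lagrangian will be used.

1. Assign the Peccei–Quinn (PQ) charge $+1$ to quark and scalar triplets, $-1$ to antitriplets, $0$ to quark singlets, $-\frac12$ to $\psi_L$ and $-\frac32$ to $e_R$ [5]. Only the $\epsilon$ couplings of the quarks violate it, each by three units.
2. The terms with $T$ and $A$ keep their form under the exchange

$$T\leftrightarrow A,\quad u_R\leftrightarrow d_R,\quad(\chi,\phi)\leftrightarrow(\chi^*,\phi^*),\quad f\leftrightarrow q,\quad g\leftrightarrow p,\quad y\leftrightarrow z. \tag{2.4}$$

## 3. Fermion masses

### 3.1 Lepton masses

The new quarks do not change the lepton mass matrices at the tree level. The charged leptons obtain a general mass matrix from $\bar\psi_L\phi\,e_R$. Realistic neutrino masses need a separate ingredient, which we do not study here.

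### 3.2 Quarks that are massless to all orders

Each left-handed multiplet couples to one linear combination of the fields $d_R$. By Table 1, at most $3+n_T+n_A+n_B+n_C$ combinations of the five fields occur in the Yukawa terms. A new vector-like singlet adds one field $d_R$ and one combination, which occurs in its mass term, so it leaves the difference unchanged. The same count applies to the four fields $u_R$.

A combination that occurs in no mass or Yukawa term has its own chiral symmetry, which is unbroken because it does not act on the scalars. The numbers of quarks that are massless to all orders of perturbation theory therefore obey

$$N_d^{\rm all}\ge2-n_T-n_A-n_B-n_C,\qquad N_u^{\rm all}\ge1-n_T-n_A-n_{B'}-n_{C'} . \tag{3.1}$$

Without new fields, this is the argument of Ref. [6]. In general it shows that *at least two new quark triplets or antitriplets are needed. If there are just two, they form one of the pairs*

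$$TT,\quad TB,\quad TC,\quad TA,\quad AB,\quad AC,\quad AA. \tag{3.2}$$

### 3.3 Quarks that are massless at one loop

The pairs (3.2) can remove these chiral symmetries, but an obstruction remains at one loop. In this subsection the new colour triplets may be any number of $SU(3)_L$ singlets, triplets and antitriplets. All masses and couplings are arbitrary.

Let $\mathcal M$ be the tree-level quark mass matrix, with left-handed fields labelling the rows. By Eqs. (2.2) and (2.3), the following rows $F$ have entries only in the columns $P$:

$$\begin{aligned}\text{down:}&\quad F=\{(A_L)_1\},&&P=\{(A_R)_1,(T_R)_2,(B_R)_3\},\\ \text{up:}&\quad F=\{(T_L)_1\},&&P=\{(T_R)_1,(A_R)_2,(C'_R)_3\}.\end{aligned}\tag{3.3}$$

The subscripts are $SU(3)_L$ indices, and all flavours are included. Call this block $N$.

In either sector, take a left-handed zero mode $\xi_L$ supported on $F$, so that $\xi_L^\dagger N=0$. Take also any right-handed zero mode $\xi_R$. Its part $\xi_P$ in the columns $P$ satisfies $N\xi_P=0$. The one-loop mass term between them is $\xi_L^\dagger\Sigma\,\xi_R$, where $\Sigma$ is the chirality-flipping self-energy at zero momentum. We now show that it depends on $\xi_R$ only through $\xi_P$.

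The condition $\xi_L^\dagger N=0$ says that the multiplet containing $\xi_L$ has no vector-like mass and no $\epsilon$ coupling. In an $R_\xi$ gauge, the following contributions remain.

1. *Gluons and diagonal gauge bosons.* They turn $\xi_L$ into itself. Its propagator cannot flip chirality, so they give zero.

2. *The bosons $W$ and $X^0$*, which connect the first $SU(3)_L$ component to the second and third. The bosonic Lagrangian and the vacuum are invariant under a rephasing of the first component. Hence these bosons and their Goldstone fields mix with no others, and the other end of the propagator is the conjugate vertex. In terms of matrix units, that vertex has the generator $t=E_{12}$ or $E_{13}$ in the down sector, and $t=E_{21}$ or $E_{31}$ in the up sector. Write $t_L,t_R$ for its action on left- and right-handed quarks. By Table 1, the components of $\xi_R$ on which $t_R$ acts all lie in $P$. Thus $t_R\xi_R=t_R\xi_P$.

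3. *The Goldstone fields $\phi_1$ and $\chi_1$*, which are the only scalars coupled to $\xi_L$. Gauge invariance makes the Yukawa matrix at the other vertex proportional to $t_L\mathcal M-\mathcal Mt_R$. On $\xi_R$ this gives $-\mathcal Mt_R\xi_P$.

4. *Counterterms and tadpoles.* They shift the parameters in $N$ and give $\xi_L^\dagger\,\delta N\,\xi_P$.

The modes $\xi_L$ span a space of dimension $|F|-\operatorname{rank}N$. The vectors $\xi_P$ lie in a space of dimension $|P|-\operatorname{rank}N$. At least $|F|-|P|$ left-handed modes therefore receive no mass. *The numbers of quarks that are massless both at the tree level and at one loop obey*

$$N_d^{(1)}\ge2-n_T-n_B,\qquad N_u^{(1)}\ge1-n_A-n_{C'} . \tag{3.4}$$

In particular, three new triplets are needed if all masses are to arise by one loop.

### 3.4 Asymptotic freedom

The one-loop QCD coefficient $11-\frac23n_f$ is positive for $n_f\le16$. The economical model has $n_f=9$, and the two triplets required by Eq. (3.1) raise it to 15. Any further coloured multiplet counts as at least three flavours, unless it is a colour triplet and an $SU(3)_L$ singlet. There is room for one such singlet, and it changes neither Eq. (3.1) nor Eq. (3.4). Colourless fermions do not change them either.

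We conclude that *every asymptotically free vector-like completion with all quarks massive in perturbation theory contains one of the pairs (3.2), and at most one other coloured multiplet, a singlet quark. At least one of its quark masses vanishes through one loop.*

## 4. The two-loop corrections

It remains to show that the pairs (3.2) do generate the missing masses. We add only the pair, take its masses to be of order $M\gg\omega$, and write $\kappa=1/16\pi^2$. From now on $f_0,g_0,p_0,q_0$ are the rows of Eq. (2.3) belonging to the light multiplets $Q_{1L},Q_{\alpha L}$. The symbols $f,g,p,q$ stand for the heavy rows, and $f_m,g_m$ for single heavy rows.

Below $M$, the theory is the economical model with higher-dimensional operators, among them

$$-\mathcal L_5=[\bar Q_{1L},\chi^*,\phi^*]\,c^uu_R+[\bar Q_{\alpha L},\chi,\phi]\,(c^dd_R)_\alpha+\text{H.c.} \tag{4.1}$$

For generic low-energy couplings, the common kernel of $f_0$ and $p_0$ is spanned by one unit vector $e$. The common kernel $K$ of $g_0$ and $q_0$ has dimension two.

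Up to dimension five, gauge invariance allows the corresponding three singlets to appear only in their kinetic terms and in Eq. (4.1). Hence only Eq. (4.1) breaks their chiral symmetries. At leading order in $\omega/M$, the three missing masses are $v\omega/2$ times $|c^ue|$ and the two singular values of $c^d|_K$.

At the tree level, the heavy field equations give

$$c^d=yM_T^{-1}g-y'M_B^{-1}h_B,\qquad c^u=zM_A^{-1}p, \tag{4.2}$$

with $y,y',z$ restricted to the light multiplets. For generic couplings these matrices saturate Eq. (3.4). Table 2 lists what is left for the loops.

**Table 2.** Numbers of quarks that are massless through one loop, for generic couplings.

| Pair | $TT$, $TB$ | $TA$, $AB$ | $TC$ | $AA$, $AC$ |
|---|---|---|---|---|
| Up type | 1 | 0 | 1 | 0 |
| Down type | 0 | 1 | 1 | 2 |

### 4.1 Up quarks

Let all heavy multiplets be of type $T$, with masses $M_m$, and let $y_m$ be the columns of $y$. The coefficient $c^u$ is the sum of the graphs that cannot be disconnected by cutting one light line. They are evaluated in the unbroken phase, with zero external momenta and zero light masses. We use dimensional regularization and bare couplings. Field normalizations multiply the answer by $1+O(\kappa)$ and can be ignored.

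The vector $e$ is defined by the low-energy couplings, so $f_0e$ and $p_0e$ are $O(\kappa)$ in the full theory. We first treat graphs whose first vertex is a heavy coupling $f_ne$.

**The possible graphs.** A two-loop graph with four legs is of sixth order in the couplings, a quartic coupling being counted twice. The PQ charge of the operator requires one more vertex $y^\dagger$ than $y$. A fermion line with such an excess must somewhere enter $Q_\alpha$ from a singlet and leave it through $y^\dagger$. Also, $Q_1$ can be reached only from a singlet.

If the open line carries the excess, its shortest form is

$$u_R\xrightarrow{1}T_n\xrightarrow{2}\sigma\xrightarrow{3}Q_\alpha\xrightarrow{4}T_m\xrightarrow{5}\sigma'\xrightarrow{6}Q_1,\qquad\sigma,\sigma'\in\{u_R,d_R\}. \tag{4.3}$$

Otherwise a closed loop carries it. That loop needs at least three vertices, and so does the open line:

$$\sigma\to Q_\alpha\to T_m\to\sigma,\qquad u_R\to T_n\to\sigma'\to Q_1 . \tag{4.4}$$

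Both cases use all six couplings. No gauge or quartic vertex can enter at this order.

**Open chains.** Let $S_i$ be the scalar at vertex $i$ of Eq. (4.3). We have $S_1=S_4=\chi$. The pair $(S_2,S_3)$ is $(\chi,\phi)$ for $\sigma=u_R$ and $(\phi,\chi)$ for $\sigma=d_R$. Finally, $S_5=S_6$ is $\chi$ for $\sigma'=u_R$ and $\phi$ for $\sigma'=d_R$. The $SU(3)_L$ structure is

$$(\bar Q_1S_6)\,[S_5^*,S_4^*,S_3^*]\,(S_2^\dagger S_1). \tag{4.5}$$

The external scalars are $\chi^*$ and $\phi^*$, so $S_6$ must be contracted with some $S_i^*$, and $S_1$ with some $S_j^*$. For $i>j$ the graph can be cut through a light line, except for $(i,j)=(5,4)$. That graph contains a chirality-preserving self-energy at zero momentum and vanishes.

For $i<j$, Eq. (4.5) reduces to $\pm[\bar Q_1,\chi^*,\phi^*]$. The momentum integral is $-\kappa^2M_mI_{ij}$, with $I_{ij}$ given in Appendix A. Table 3 lists all contractions with their signs.

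**Table 3.** The open chains. Every entry is multiplied by $-\kappa^2M_m(f_ne)$.

| $\sigma,\sigma'$ | Flavour factor | Integrals |
|---|---|---|
| $u,u$ | $(f_0f_m^\dagger)(y_m^\dagger p_0f_n^\dagger)$ | $-I_{24}+I_{25}-I_{45}=F_1$ |
| $d,u$ | $(f_0f_m^\dagger)(y_m^\dagger q_0g_n^\dagger)$ | $I_{34}-I_{35}+I_{45}=-F_1$ |
| $u,d$ | $(g_0g_m^\dagger)(y_m^\dagger p_0f_n^\dagger)$ | $-I_{34}=-F_2$ |
| $d,d$ | $(g_0g_m^\dagger)(y_m^\dagger q_0g_n^\dagger)$ | $-I_{23}+I_{24}=F_3$ |

**Graphs that begin with a light coupling.** Since $f_0e$ and $p_0e$ are $O(\kappa)$, these are needed only to one loop. There is one such graph. It consists of the vertices 3 to 6 of Eq. (4.3), with $\sigma=u_R$, $\sigma'=d_R$ and $S_6$ contracted with $S_3^*$.

The two-loop graph $(i,j)=(2,3)$ is this same graph with $p_0e$ replaced by a one-loop vertex $\delta p(l)\,e$, where $l$ is the outer loop momentum. This vertex, proportional to $q_0g^\dagger fe$, is the only one-loop vertex correction to $p_0e$. The definition of $e$ thus gives $p_0e=-\delta p(0)\,e$. The one-loop graph therefore subtracts the vertex at $l=0$. We include this subtraction in $I_{23}$, which is then finite.

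**The result.** The graphs (4.4) have the Barr–Zee topology [13] and are computed in Appendix B. Adding them to Table 3, we obtain

$$m_u=\frac{v\omega}{2}\,|c^ue|, \tag{4.6}$$

$$\begin{aligned}c^ue=-\kappa^2\sum_{m,n}M_m\Big\{&(f_0f_m^\dagger)\,y_m^\dagger(p_0f_n^\dagger-q_0g_n^\dagger)\,F_1+(g_0g_m^\dagger)\,y_m^\dagger(q_0g_n^\dagger F_3-p_0f_n^\dagger F_2)\\&+6\,(g_0g_n^\dagger)(y_m^\dagger q_0g_m^\dagger)\,F_4\Big\}(f_ne).\end{aligned}\tag{4.7}$$

The functions $F_i(M_m^2,M_n^2)$ are given in Eq. (A.6). For equal heavy masses,

$$M^2(F_1,F_2,F_3,F_4)=\Big(\frac{\pi^2}6-\frac32,\ \ \frac{\pi^2}6+\frac12,\ \ 1,\ \ \frac{\pi^2}6-\frac12\Big). \tag{4.8}$$

By Eq. (3.4), there is no tree-level or one-loop term at any order in $\omega/M$. The corrections to Eq. (4.6) are thus of order $\kappa^3v\omega/M$ and $\kappa^2v\omega^3/M^3$, up to logarithms.

A simple case is that of equal masses, with the heavy rows $f$ orthogonal to $f_0$ and $p_0$. Then

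$$c^ue=-\frac{\kappa^2}{M}\,g_0g^\dagger\big[w+(\pi^2-3)\operatorname{tr}w\big]fe,\qquad w=y^\dagger q_0g^\dagger . \tag{4.9}$$

This is generically nonzero even for one heavy $T$. If a multiplet $B$ or $C$ is also present, the two-loop coefficient is a polynomial in its couplings that reduces to Eq. (4.7) when they vanish. Hence *the missing up-type mass is generated at two loops in $TT$, $TB$ and $TC$.*

### 4.2 Down quarks

The derivation above did not use the numbers of light multiplets or singlets, so we may apply the exchange (2.4). Take heavy multiplets $A$ of equal mass, with rows $q$ orthogonal to $q_0$ and $g_0$. Equation (4.9) becomes

$$c^d|_K=-\frac{\kappa^2}{M}\,p_0p^\dagger\big[\tilde w+(\pi^2-3)\operatorname{tr}\tilde w\big]q|_K,\qquad\tilde w=z^\dagger f_0p^\dagger . \tag{4.10}$$

**The pair $AA$.** Here $\tilde w$ is a $2\times2$ matrix of rank one. The bracket has the eigenvalues $(\pi^2-2)\operatorname{tr}\tilde w$ and $(\pi^2-3)\operatorname{tr}\tilde w$. Generically $\operatorname{tr}\tilde w\ne0$, and $p_0p^\dagger$ and $q|_K$ are invertible. Both masses then arise at two loops.

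**The pairs $TA$ and $AB$.** For a single $A$, Eq. (4.10) is a nonzero matrix $\kappa^2c_A$ of rank one. Multiply all Yukawa couplings of the second multiplet by a small number $\varepsilon$. A fermion line needs two such vertices to enter and leave that multiplet, so

$$c^d|_K=\kappa^2c_A+\varepsilon^2\big[c_0+O(\kappa)\big]+O(\kappa^3,\varepsilon^3). \tag{4.11}$$

By Eq. (4.2), $c_0$ is an arbitrary matrix of rank one. The determinant contains the term $\kappa^2\varepsilon^2\det(c_A+c_0)$, which is generically nonzero. Its terms of order $\kappa^0$ and $\kappa^1$ vanish by Eq. (3.4). One mass therefore arises at the tree level and the other at two loops.

**The pairs $AC$ and $TC$.** The multiplet $C$ has only the Yukawa coupling $h_C$, so it appears on a fermion line only in the step $d_R\to C\to d_R$. Choose $h_C$ orthogonal to $g_0$, and also to $g$ in the case $TC$. The line can then leave this step only through $q_0$ or $q$, or repeat it. The only one-loop vertex corrections that begin with $h_C$ are proportional to $g_0h_C^\dagger$ or $gh_C^\dagger$, and vanish.

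Suppose that an open line begins with $h_C$ and itself supplies the required PQ charge. In $AC$ it needs at least eight vertices. In $TC$ it needs six if it ends on the vertex $y$, and at least eight otherwise.

The only other possibility through two loops is the open line $d_R\to C\to d_R\to Q_\alpha$, attached to a closed triangle. Its integral is that of Appendix B. Up to a phase, it contributes

$$6\kappa^2M\,\tau\,F_4(M^2,M_C^2)\,(q_0h_C^\dagger)\,h_C, \tag{4.12}$$

where $\tau=|\tilde w|$ for $AC$ and $\tau=|w|$ for $TC$. The function $F_4$ is strictly positive.

In $AC$, graphs that begin with $q$ already need six vertices without $C$. Thus $c^d|_K$ is the sum of $\kappa^2c_A$ and Eq. (4.12). The two-component vectors $q_0h_C^\dagger$ and $h_C|_K$ can be chosen freely, so the sum generically has rank two.

In $TC$, choose unit vectors $e'\in K$ with $ge'=0$, and $\eta$ with $\eta^\dagger y=0$. Graphs acting on $e'$ begin with $h_C$, so the column $c^de'$ is $O(\kappa^2)$. The projection on $\eta$ removes the lines that end on $y$. To this order, $\det c^d|_K$ is the nonzero tree-level entry times the matrix element of Eq. (4.12) between $\eta$ and $e'$. This is generically nonzero.

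In each case the leading coefficient of the determinant is a polynomial in the heavy couplings, and we have shown that it does not vanish identically. The conditions in the two charge sectors can therefore be met together. The quarks of charge $-\frac43$ have their vector-like masses. Hence *for generic couplings and $M\gg\omega$, each of the seven pairs makes all quarks massive, and every mass counted in Table 2 appears at two loops.*

### 4.3 A numerical example

The pair $TT$ has no exotic electric charges, and only one of its quark masses is radiative. We now show that it accommodates the data.

Let $Y_i=\sqrt2\,m_i/v$, let $V$ be the CKM matrix, and let $G_1,G_2,G_3$ be the rows of $V\operatorname{diag}(Y_d,Y_s,Y_b)$. Take equal heavy masses, put $\delta=\omega/(\sqrt2M)$, and choose

$$\begin{gathered}f_0=(0,0,0,h),\qquad f_1=0,\qquad f_2=(h,0,0,0),\qquad y=h\,\mathbb 1_2,\\ p_0=\begin{pmatrix}0&Y_c&0&0\\0&0&Y_t&0\end{pmatrix},\qquad q_0=\begin{pmatrix}0&0&0&h&0\\0&0&0&0&h\end{pmatrix},\\ g_0=(G_1,0,h),\qquad g_1=\Big(\frac{G_2}{h\delta},0,0\Big),\qquad g_2=\Big(\frac{G_3}{h\delta},0,h\Big).\end{gathered}\tag{4.13}$$

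Here the light rows are the low-energy couplings.

The quarks $U$ and $D_\alpha$ have mass $h\omega/\sqrt2$. By Eq. (4.2), the Yukawa matrix of the three light down quarks has the rows $G_1,G_2,G_3$. The light up-quark matrix is diagonal at leading order. The masses of $d,s,b,c,t$ and the matrix $V$, including its phase, thus take any prescribed values at this order.

Equation (4.9) applies with $e=(1,0,0,0)^T$ and $w=\operatorname{diag}(0,h^3)$. For the values below, $g_0g_2^\dagger$ differs from $h^2$ by less than $10^{-5}$. We find

$$m_u=\frac{\pi^2-2}{(16\pi^2)^2}\,h^6\,\delta\,\frac v{\sqrt2}. \tag{4.14}$$

For $h=0.7$, $\delta=0.1$ and $v=246$ GeV, this gives

$$m_u\simeq0.65\ \text{MeV}. \tag{4.15}$$

The result depends on the two large scales only through their ratio. Take $M=10^8$ GeV. The standard-model running mass at that scale is $m_u=0.69\pm0.12$ MeV [14], in agreement with Eq. (4.15). The change in the running between $\omega$ and $M$ is of higher order.

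At the same scale $m_t=102.5$ GeV and $m_b=1.50$ GeV [14]. Hence $Y_t\simeq0.59$ and $Y_b/(h\delta)\simeq0.12$, and no entry of Eq. (4.13) exceeds $0.7$. The breaking scale is $\omega\simeq1.4\times10^4$ TeV. It satisfies the bound $\omega>2.2\times10^3$ TeV obtained from kaon mixing for this flavour alignment [15].

The value of $h$ was chosen to match the data, so Eq. (4.15) is a fit. It shows that the observed $m_u$ needs no small Yukawa coupling.

## 5. Summary and conclusions

We have classified the asymptotically free vector-like completions of the quark sector of the economical 3-3-1 model. The results are the following.

1. *To all orders.* With fewer than two new quark triplets, some quark is massless, whatever other vector-like fermions are added. With more than two, QCD is not asymptotically free.
2. *At the tree level and at one loop.* With two new triplets, at least one quark is massless for all values of the parameters.
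3. *At two loops.* Exactly the seven pairs (3.2) make all quarks massive. For the pair $TT$, the $u$-quark mass is finite and is given by Eqs. (4.6) and (4.7). At leading order it depends on neither the gauge couplings nor the scalar self-couplings.

Within this class of models, the requirement that fixes the number of families also forces at least one quark mass to be suppressed by two loop factors. In the pair $TT$ this accounts for the size of $m_u$. The other quark masses, the mixing angles and the hierarchy $v\ll\omega$ remain inputs. Neutrino masses and a global flavour analysis are left for future work.

## Appendix A. Feynman integrals

In Euclidean space the fermion propagator is $(-i\gamma\cdot k+M)/(k^2+M^2)$, and an open line with $n$ vertices contributes to $-\mathcal L$ with the sign $(-1)^{n-1}$. In Eq. (4.3), chirality selects the mass term in the propagator of $T_m$ and the momentum term in the other four. This gives the factor $-M_m$.

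For the contraction $(i,j)$, let $k$ flow from vertex 1 to vertex $j$, and $l$ from vertex $i$ to vertex 6. Put

$$a=M_m^2,\quad b=M_n^2,\quad r=k+l,\quad D=l^4k^2(k^2+b),\quad\int\equiv\int\frac{d^4k\,d^4l}{\pi^4}.$$

The integrals are

$$\begin{aligned}I_{24}&=\int\frac{k\cdot l}{D\,r^2(l^2+a)},&I_{25}&=\int\frac{k\cdot l}{D\,r^2(r^2+a)},&I_{45}&=\int\frac{k\cdot l}{D\,k^2(r^2+a)},\\ I_{34}&=\int\frac{r\cdot l}{D\,r^2(l^2+a)},&I_{35}&=\int\frac{r\cdot l}{D\,r^2(r^2+a)},&I_{23}&=\int\frac{k\cdot r/r^2-1}{D\,(l^2+a)}.\end{aligned}\tag{A.1}$$

The term $-1$ in $I_{23}$ is the subtraction explained in Section 4.1. Since $k\cdot r-r^2=-r\cdot l$, we have $I_{23}=-I_{34}$. All these integrals are finite in four dimensions.

We use the angular averages

$$\Big\langle\frac1{(k+l)^2}\Big\rangle=\frac1{\max(k^2,l^2)},\quad\Big\langle\frac{k\cdot l}{(k+l)^2}\Big\rangle=-\frac{\min(k^2,l^2)}{2\max(k^2,l^2)},\quad\Big\langle\frac{k\cdot(r-k)}{(r-k)^4}\Big\rangle=-\frac{\theta(k^2-r^2)}{k^2}. \tag{A.2}$$

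In $I_{25}$, $I_{35}$ and $I_{45}$ the independent momenta are taken to be $k$ and $r$. After one radial integration, only two positive functions remain:

$$\Psi(a,b)=\int_0^\infty\frac{\ln(1+x/a)}{x(x+b)}\,dx,\qquad\Phi(a,b)=\int_0^\infty\frac{x-a\ln(1+x/a)}{x^2(x+b)}\,dx. \tag{A.3}$$

We find

$$\begin{gathered}I_{24}=-\tfrac12[\Phi(b,a)+\Psi(a,b)],\qquad I_{25}=-\Psi(a,b),\qquad I_{45}=-\Phi(a,b),\\ I_{34}-I_{24}=I_{35}-I_{25}=\Psi(a,b)+\Psi(b,a).\end{gathered}\tag{A.4}$$

Let $\rho=a/b$. The function $b\Psi$ has the derivative $-\ln\rho/[\rho(\rho-1)]$ with respect to $\rho$, and vanishes at infinity. Partial fractions reduce $\Phi$ to $\Psi$. Hence

$$b\,\Psi(a,b)=\frac{\pi^2}6-\operatorname{Li}_2\Big(1-\frac1\rho\Big),\qquad b\,\Phi(a,b)=a\,\Psi(a,b)-\ln\rho-1. \tag{A.5}$$

The functions in Eq. (4.7) are

$$\begin{aligned}F_1&=\Phi(a,b)+\tfrac12[\Phi(b,a)-\Psi(a,b)],&F_3&=\Psi(b,a)-\Phi(b,a),\\F_2&=\Psi(b,a)+\tfrac12[\Psi(a,b)-\Phi(b,a)],&F_4&=\tfrac12[\Phi(a,b)+\Psi(b,a)].\end{aligned}\tag{A.6}$$

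Setting $a=b$ gives Eq. (4.8).

## Appendix B. Graphs with a closed quark loop

The triangle in Eq. (4.4) emits $\chi^*,\chi^*,\phi^*$. Its group factor is antisymmetric in the two fields $\chi^*$, so it vanishes when all three momenta are zero. Two of its legs must therefore be joined to the open line.

If $\sigma'=u_R$, these are the two $\chi^*$ legs, with momenta $k$ and $-k$. The loop depends only on $k^2$, and antisymmetry again gives zero.

Hence $\sigma'=d_R$, and one field $\chi^*_{\rm ext}$ is external. There are two ways to choose it, and they have opposite signs. For $\sigma=u_R$ they have the same integral and cancel. For $\sigma=d_R$ they give a term $\Pi(k^2)[\chi^*_{\rm ext},\chi^*,\phi^*]$ in $-\mathcal L$, with

$$\Pi(k^2)=6\kappa\sum_mM_m\,(y_m^\dagger q_0g_m^\dagger)\int\frac{d^4l}{\pi^2}\,\frac{l\cdot(l+k)-l^2}{l^2(l+k)^2(l^2+M_m^2)}. \tag{B.1}$$

The factor 6 comes from three colours and the chiral Dirac trace. The sign of the fermion loop cancels the factor $(-i)^2$ from the propagators.

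This term induces the mixed propagator $\langle\chi_j\phi_k\rangle=-\epsilon_{ijk}\,\chi^{*i}_{\rm ext}\,\Pi/k^4$. The open line supplies

$$-\sum_n\frac{(g_0g_n^\dagger)(f_ne)}{k^2+M_n^2}\,(\bar Q_1\phi)(\phi^\dagger_{\rm ext}\chi). \tag{B.2}$$

Contracting $\chi$ with $\phi$ and integrating over $k$ gives $I_{24}$ with $a$ and $b$ exchanged, which equals $-F_4$. The contribution to $c^ue$ is

$$-6\kappa^2\sum_{m,n}M_m\,(g_0g_n^\dagger)(y_m^\dagger q_0g_m^\dagger)(f_ne)\,F_4(M_m^2,M_n^2), \tag{B.3}$$

which is the last term of Eq. (4.7).

For the open line $d_R\to C\to d_R\to Q_\alpha$, Eq. (B.2) is replaced by

$$-\frac{(q_0h_C^\dagger)\,h_C}{k^2+M_C^2}\,(\bar Q_\alpha\chi^*)(\phi^\dagger\phi_{\rm ext}). \tag{B.4}$$

It is closed by the conjugate of the triangle (B.1) in $TC$, and by its image under Eq. (2.4) in $AC$. This gives Eq. (4.12).
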